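\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\widehat m}

\begin{document}
\title{\textbf{Akaike's criterion for histograms: sharp Kullback--Leibler oracle inequalities for every density}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the selection of a frequency histogram by penalized likelihood under the Kullback--Leibler loss. Once histograms with an empty cell are discarded, Akaike's criterion (AIC) satisfies a pathwise oracle inequality with leading constant $1+\eps$, for every sample size and every density of finite entropy. This removes the moment, lower bound, regularity and bias assumptions from a theorem of Saumard and Navarro. For regular histograms the remainder is $e^{C/\eps}x\ln(ex)/n$ at confidence $1-e^{-x}$. It follows that AIC is asymptotically efficient at a positive density if and only if that density is not itself a regular histogram. No deterministic penalty avoids the exponential dependence on $1/\eps$. A penalty computed from the cell counts does avoid it, and attains the minimax remainder over general collections of partitions.

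\medskip\noindent\textbf{MSC 2010 subject classifications:} 62G07, 62G20, 60E15.

\noindent\textbf{Key words and phrases:} model selection, AIC, density estimation, bin size, over-penalization, Wilks phenomenon.
\end{abstract}

\section{Introduction}

Akaike's criterion \cite{Ak} is designed to minimize the Kullback--Leibler (KL) loss. Yet even for histograms, guarantees in this loss are hard to obtain, because log-likelihood ratios are unbounded and a single empty cell can make the loss infinite.

For the quadratic loss, Stone \cite{St} proved the asymptotic optimality of a histogram selection rule for bounded densities. Hall \cite{Ha} studied AIC and likelihood cross-validation for histograms under the KL loss, asymptotically and under conditions on the density and its tails. The nonasymptotic theory of Castellan \cite{Ca} and Massart \cite{Ma}, on which the rule of Birg\'e and Rozenholc \cite{BR} is based, mainly controls the Hellinger risk. Saumard \cite{Sa} proved a nonasymptotic quasi-optimality of AIC under conditions on the density and the partitions.

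The closest result to ours, and to our knowledge the strongest of its kind, is due to Saumard and Navarro \cite[Theorem 3.2]{SN}. For a sufficiently over-penalized AIC they show that, with probability at least $1-(n+1)^{-2}$,
\begin{equation}\label{eq:SN}
\K(f_*,\hat f_{\hm})\le(1+\delta_n)\inf_m\K(f_*,\hat f_m),\qquad \delta_n=O\big((\ln(n+1))^{-1/2}\big).
\end{equation}
They assume polynomially many lower-regular partitions of dimension $O(n/\ln^2n)$. The density must be bounded away from zero and have a moment of order $p>1$. The bias must lie between two powers of the dimension, with exponents constrained by $p$. They also conjecture that AIC itself cannot provide such a control for every sample size.

Our contributions are the following.
\begin{itemize}
\item We prove a Wilks phenomenon with no condition on the cell probabilities, on the event that no cell is empty (Theorem \ref{th:wilks}).
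\item We prove oracle inequalities for every density of finite entropy and every finite collection of partitions (Theorem \ref{th:main}). They cover AIC, all its over-penalizations, and a count-dependent correction. They imply \eqref{eq:SN} under much weaker assumptions and with a smaller $\delta_n$, and they disprove the conjecture (Corollary \ref{cor:SN}).
\item For regular histograms we remove every factor $\ln n$ from the remainder (Theorem \ref{th:reg}). We then determine exactly the positive densities at which AIC is efficient (Corollary \ref{cor:eff}).
\item We prove lower bounds that match these remainders (Theorem \ref{th:low}).
\end{itemize}

Section \ref{s:frame} sets the framework and Section \ref{s:res} states the results. Section \ref{s:tools} presents the tools, and all proofs are in Section \ref{s:proofs}. The letters $C$ and $c$ denote positive universal constants that may change from line to line. We have not optimized them.

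\section{Statistical Framework and Notations}\label{s:frame}

\subsection{Histogram Models}

We observe $n$ independent variables with law $P=f_*\mu$, where $\mu$ is a known probability measure, and we write $P_n$ for their empirical measure. As in \cite{SN}, we suppose throughout that $P|\ln f_*|<\infty$; otherwise every histogram has infinite loss. Set $\gamma(f)=-\ln f$ and $\K(f,g)=\int f\ln(f/g)\,d\mu$.

A model $m$ is a partition into $k_m=D_m+1$ cells of positive $\mu$-measure. With $N_I=nP_n(I)$ and $\lambda_I=nP(I)$, the maximum likelihood estimator and the projection of $f_*$ are
\[
\hat f_m=\sum_{I\in m}\frac{N_I}{n\mu(I)}\one_I,\qquad f_m=\sum_{I\in m}\frac{\lambda_I}{n\mu(I)}\one_I .
\]
We multiply all losses by $n$:
\[
R_m=n\K(f_*,\hat f_m),\quad B_m=n\K(f_*,f_m),\quad U_m=n\K(f_m,\hat f_m),\quad V_m=n\K(\hat f_m,f_m).
\]
Direct computation gives
\begin{equation}\label{eq:pyth}
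R_m=B_m+U_m,\qquad nP_n\gamma(\hat f_m)=nP_n\gamma(f_m)-V_m .
\end{equation}

\subsection{Penalization over Full Models}

Call $m$ \emph{full} if $N_I\ge1$ for all $I\in m$. A full model has $k_m\le n$. Given a collection $\M$, let $\widehat\M$ be the set of its full models, and put
\[
\hm\in\arg\min_{m\in\widehat\M}\{P_n\gamma(\hat f_m)+\pen(m)\},\qquad R_*=\min_{m\in\widehat\M}R_m .
\]
If no model is full, $\hm$ is arbitrary and $R_*=\infty$.

When all cells have positive probability, for instance when $f_*>0$ almost everywhere, a model that is not full has infinite loss. Then $R_*=\inf_{m\in\M}R_m$ is the usual oracle loss.

Without positivity, no rule can compete with models that are not full. To see this, let $\M$ consist of the trivial partition of $[0,1]$ and its partition into halves. Let $P$ be uniform on each half, with mass $s\le1/(2n)$ on the right one. With probability at least $1/2$ that half is empty, and the sample then has a conditional law free of $s$. If $s=0$, the trivial partition has $R_m=n\ln2$ and the other has $R_m=0$. If $s>0$, the first loss is finite and the second is infinite.

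We consider two kinds of penalties. The first is
\begin{equation}\label{eq:pen}
\pen(m)=(D_m+\Delta_m)/n,\qquad\Delta_m\ge0 .
\end{equation}
AIC is the case $\Delta_m=0$, and the penalty of \cite{SN} corresponds to
\begin{equation}\label{eq:penSN}
\Delta_m=\Delta\max\Big\{D_m\sqrt{D_m\ln(n+1)/n},\ \sqrt{D_m\ln(n+1)},\ \ln(n+1)\Big\}.
\end{equation}
The second is the \emph{corrected penalty} $G_m/n$, where
\[
G_m=\sum_{I\in m}g(N_I),\qquad g(1)=0,\qquad g(N)=N\ln\frac N{N-1}\quad(N\ge2).
\]
Note that $|g(N)-1|\le1/N$. When all counts are at least two, the corrected criterion is, up to an additive constant, the classical likelihood cross-validation criterion \cite{Ha}. We write $\hm$ for the model selected with \eqref{eq:pen} and $\hm_\circ$ for the one selected with the corrected penalty.

\section{Theoretical Guarantees}\label{s:res}

\subsection{Concentration of the Excess Risks}

Put $\psi(x)=x\ln(e+\min\{x,n\})$.

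\begin{theorem}\label{th:wilks}
Let $m$ be any model, $k=k_m$ and $x\ge1$. With probability at least $1-e^{-x}$, either $m$ is not full or the following three inequalities hold:
\begin{align}
|U_m+V_m-G_m|&\le C\big(\sqrt{kx}+\psi(x)\big),\label{eq:w1}\\
\Big|U_m-\frac k2\Big|+\Big|V_m-\frac k2\Big|+|G_m-D_m|&\le C\Big(\frac k{\ln(e+k/x)}+\psi(x)\Big),\label{eq:w2}\\
k&\le C\big(U_m+\psi(x)\big).\label{eq:w3}
\end{align}
\end{theorem}

The analogous Theorem 3.1 of \cite{SN} requires all expected counts to be at least of order $\ln n$. Here they are arbitrary. A cell with a small expected count spoils the chi-square approximation, but it is also likely to be empty, so a full model has few such cells.

Agrawal \cite{Ag} proved distribution-free concentration of $V_m$ around its mean. A deviation term $x\ln x$ already appears in Mourtada's analysis \cite{Mo} of the Laplace estimator.

\subsection{An Oracle Inequality}

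\begin{theorem}\label{th:main}
Let $\M$ be finite and let $\eta$ be the smallest $\mu$-measure of a cell. For $x\ge1$, put $t=x+\ln|\M|$ and $\ell=\ln(en/\eta)$. With probability at least $1-e^{-x}$, for all $\eps\in(0,1]$,
\begin{align}
R_{\hm}&\le\min_{m\in\widehat\M}\{(1+\eps)R_m+2\Delta_m\}+\frac{Ct\ell}\eps+e^{C/\eps}t,\label{eq:m1}\\
R_{\hm_\circ}&\le(1+\eps)R_*+\frac{Ct\ell}\eps .\label{eq:m2}
\end{align}
\end{theorem}

Optimizing over $\eps$ turns \eqref{eq:m2} into $R_{\hm_\circ}\le R_*+C(\sqrt{R_*t\ell}+t\ell)$. For polynomial collections with $\ln(1/\eta)=O(\ln n)$ and $x=O(\ln n)$, the remainder on the KL scale is $O(\ln^2n/n)$ at fixed $\eps$. The corresponding remainder in \cite[Theorem A.2]{SN} is larger than $n^{-p/(p+1)}$. A lower bound on the bias lets us absorb the remainder.

\begin{corollary}\label{cor:SN}
Suppose that $|\M|\le(n+1)^\alpha$, that every cell has $\mu(I)\ge(n+1)^{-\alpha}$ and $P(I)>0$, and that $\K(f_*,f_m)\ge C_-k_m^{-\beta}$ for all $m$, where $\alpha,\beta,C_->0$. For every $n\ge1$, with probability at least $1-(n+1)^{-3}$, the selected histogram has KL loss at most $(1+\delta_n)\inf_{m\in\M}\K(f_*,\hat f_m)$, where:
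\begin{enumerate}
\item[(a)] $\delta_n=A\,n^{-1/(2+2\beta)}\ln(n+1)$ for the corrected penalty;
\item[(b)] $\delta_n=A/\ln(n+1)$ for AIC;
\item[(c)] $\delta_n=A/\sqrt{\ln(n+1)}$ for \eqref{eq:penSN} with any $\Delta\ge0$, provided that $D_m\le A_+n/\ln^2(n+1)$ for all $m$.
\end{enumerate}
The constant $A$ depends only on $\alpha,\beta,C_-$, and in (c) also on $\Delta,A_+$.
\end{corollary}

The assumptions of \cite{SN} imply these hypotheses. They also make the restriction to full models immaterial. Indeed, read their condition (Alr) with $P(I)$ in place of $\mu(I)$, which is the form in which their proof uses it. Together with their dimension bound it gives $\lambda_I\ge(\alpha_\M+6)\ln(n+1)$, where $|\M|\le n^{\alpha_\M}$. All models are then full outside an event of probability $(n+1)^{-5}$. So (c) contains their theorem, while (b) shows that ordinary AIC satisfies \eqref{eq:SN} for every $n\ge1$, contrary to their conjecture.

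\subsection{Regular Histograms}

From here to the end of this section, $\mu$ is the Lebesgue measure on $[0,1]$. Let $m_k$ be the partition into $k$ equal intervals.

\begin{theorem}\label{th:reg}
Let $\M\subset\{m_k:k\ge1\}$ and $x\ge1$. With probability at least $1-e^{-x}$, for all $\eps\in(0,1]$,
\begin{align*}
R_{\hm}&\le\min_{m\in\widehat\M}\{(1+\eps)R_m+2\Delta_m\}+e^{C/\eps}\,x\ln(ex),\\
R_{\hm_\circ}&\le(1+\eps)R_*+C\eps^{-1}\ln^2(e/\eps)\,x\ln(ex).
\end{align*}
\end{theorem}

AIC does not depend on $x$, so the first bound can be integrated. For the collection of all regular partitions, every $n$ and every $f_*>0$, this gives
\[
\E\,\K(f_*,\hat f_{\hm})\le(1+\eps)\,\E\inf_{k\ge1}\K(f_*,\hat f_{m_k})+\frac{e^{C/\eps}}n .
\]
This holds although $\E\,\K(f_*,\hat f_{m_k})=\infty$ for each $k\ge2$.

\begin{corollary}\label{cor:eff}
Let $\M=\{m_k:k\ge1\}$, let $\hm$ be selected by AIC, and suppose that $P$ charges every nonempty open interval. Then
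\[
\PP\Big(\K(f_*,\hat f_{\hm})\le(1+\eps)\inf_{k\ge1}\K(f_*,\hat f_{m_k})\Big)\longrightarrow1\quad\text{for every }\eps>0
\]
if and only if there is no $k$ such that $f_*=f_{m_k}$ almost everywhere.
\end{corollary}

\subsection{Lower Bounds}

A \emph{rule} $\widetilde m$ is any measurable, possibly randomized, map from the sample to $\M$.

\begin{theorem}\label{th:low}
There is a universal $c>0$ for which the following statements hold.
\begin{enumerate}
\item[(i)] Let $0<\eta\le1/4$, $M\ge2$, $x\ge4$ and $0<\eps\le c$. Put $\ell=\ln(en/\eta)$ and suppose that $t=x+\ln M\le\eps^2\sqrt n$. There is a collection of at most $M$ two-cell partitions, with all cells of measure at least $\eta$, such that for every rule some positive density satisfies
\[
\PP\big(R_*<\infty,\ R_{\widetilde m}\ge(1+\eps)R_*+ct\ell/\eps\big)\ge e^{-x}.
\]
\item[(ii)] Let $\M=\{m_4,m_6\}$ and $1/c\le x\le\sqrt n$. For every rule, some positive density satisfies
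\[
\PP\big(R_*<\infty,\ R_{\widetilde m}\ge2R_*+cx\ln x\big)\ge e^{-x}.
\]
\item[(iii)] Let $\M=\{m_k:k\ge1\}$ and $n\ge1/c$. For every deterministic penalty, some density with values in $[1/4,2]$ satisfies
\[
\PP\Big(R_*\ge\frac{cn}{\ln n},\ R_{\hm}\ge\Big(1+\frac c{\ln n}\Big)R_*\Big)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

In the range of (i), the remainder in \eqref{eq:m2} is therefore optimal jointly in $n$, $\eta$, $|\M|$, $x$ and $\eps$. By (ii), the term $x\ln(ex)$ in Theorem \ref{th:reg} cannot be improved. Taking $\eps=c/(2\ln n)$ in (iii) shows that every deterministic penalty, over-penalized or not, incurs a remainder at least $e^{c'/\eps}$ for a universal $c'>0$. We do not know whether the factor $\ln^2(e/\eps)$ in Theorem \ref{th:reg} is needed.

\section{Probabilistic and Analytical Tools}\label{s:tools}

\subsection{A Single Cell}

For a count $N$ with mean $\lambda>0$, put
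\[
u=\lambda\ln(\lambda/N)-\lambda+N,\qquad v=N\ln(N/\lambda)-N+\lambda .
\]
Then $U_m=\sum_Iu_I$ and $V_m=\sum_Iv_I$. If $N$ is Poisson or binomial, the Chernoff bound gives
\begin{equation}\label{eq:ch}
\PP(v>z)\le2e^{-z},\qquad z\ge0 .
\end{equation}
As functions of $N/\lambda$, both $u/\lambda$ and $v/\lambda$ vanish to first order at $1$, and their second derivatives are $(N/\lambda)^{-2}$ and $(N/\lambda)^{-1}$. Hence
\begin{equation}\label{eq:uv0}
u\le2v\ \text{ if }N\ge\lambda/2,\qquad \lambda\le7v\ \text{ if }N<\lambda/2 .
\end{equation}
Since also $u\le\lambda\ln\lambda$ when $1\le N<\lambda$, we obtain
\begin{equation}\label{eq:uv}
u\le Cv\ln(e+\min\{v,\lambda\})\qquad\text{whenever }N\ge1 .
\end{equation}
For $N\ge1$ define $y_1=u+v-g(N)$, $y_2=v-1/2$ and $y_3=g(N)-1$. Each satisfies $|y_i|\le2+u+v$.

\begin{lemma}\label{lem:cell}
Let $N$ be Poisson with mean $\lambda\le n$. For $z\ge1$, put $T=\{N\ge1,\ v\le z\}$ and $h=\ln(e+\min\{z,n\})$. There is a universal $c\in(0,1/e)$ such that, for $0<|s|\le c/h$,
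\[
\E[e^{sy_1}\one_T]\le e^{Cs^2},\qquad \E[e^{sy_i}\one_T]\le e^{C|s|/\ln(1/|s|)}\quad(i=2,3).
\]
\end{lemma}

\subsection{Empirical Bias}

For two models $m,m'$, let $\eta(m,m')$ be the smallest $\mu$-measure of a cell of either model. Let $\kappa(m,m')$ be the smallest positive value of $\mu(I\cap J)$ over $I\in m$ and $J\in m'$. Put
\[
L=L(m,m')=\ln\Big(e\min\Big\{\frac n{\eta(m,m')},\ \frac1{\kappa(m,m')}\Big\}\Big).
\]

\begin{proposition}\label{pr:bias}
Suppose that all cells of $m$ and $m'$ have positive probability. For $x\ge1$, with probability at least $1-e^{-x}$,
\[
n\,|(P_n-P)\ln(f_m/f_{m'})|\le C\big(\sqrt{(B_m+B_{m'})Lx}+Lx\big).
\]
\end{proposition}

This replaces the margin relations of \cite{SN}. Comparing two projections with each other, instead of each with $f_*$, supplies an exponential moment at no cost. The truncation in the proof is in the spirit of Wong and Shen \cite{WS}.

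\subsection{Comparison of Criteria and Losses}

Put $\crit_\circ(m)=nP_n\gamma(\hat f_m)+G_m$ and $\crit_A(m)=nP_n\gamma(\hat f_m)+D_m$.

\begin{proposition}\label{pr:comp}
Let $\M$ be countable, let $x\ge1$, and let the weights $x_m$ satisfy $\sum_me^{-x_m}\le1$. For a pair $(m,m')$, put $t'=x+x_m+x_{m'}$ and $r=t'L(m,m')+\psi(t')$. With probability at least $1-e^{-x}$, for all full $m,m'$ and all $\eps\in(0,1]$,
\begin{align}
k_m&\le C\big(R_m+\psi(x+x_m)\big),\label{eq:c0}\\
|\crit_\circ(m)-\crit_\circ(m')-(R_m-R_{m'})|&\le\eps(R_m+R_{m'})+Cr/\eps,\label{eq:c1}\\
|\crit_A(m)-\crit_A(m')-(R_m-R_{m'})|&\le\eps(R_m+R_{m'})+Cr/\eps+e^{C/\eps}t'.\label{eq:c2}
\end{align}
\end{proposition}

\section{Proofs}\label{s:proofs}

\subsection{Proofs Related to the Excess Risks}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
On $\{N\ge1\}$, each $y=y_i$ satisfies
\[
e^{sy}\one_T\le1+sy+s^2y^2\big(1+e^{|sy|}\one_T\big).
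\]
On $T$ this is Taylor's formula, and off $T$ the right-hand side is positive. By \eqref{eq:uv} we have $y^2\le C(1+v)^4$, and $|sy|\le1+v/2$ on $T$ if $c$ is small. Hence \eqref{eq:ch} gives
\begin{equation}\label{eq:mgf}
\E[e^{sy_i}\one_T]\le1-e^{-\lambda}+sa_i+Cs^2,\qquad a_i=\E[y_i\one_{N\ge1}].
\end{equation}
We use the term $-e^{-\lambda}$ to offset $sa_i$.

Note that $u+v=(N-\lambda)\ln(N/\lambda)$. The identity $\lambda\E\phi(N)=\E[N\phi(N-1)]$, applied with $\phi(j)=\ln\max\{j,1\}$, yields
\[
\E[(N-\lambda)\ln N\,\one_{N\ge1}]=\E[g(N)\one_{N\ge1}].
\]
Also $\E[(N-\lambda)\one_{N\ge1}]=\lambda e^{-\lambda}$. Therefore $a_1=-\lambda e^{-\lambda}\ln\lambda$, and
\[
sa_1\le e^{-\lambda}(1+s^2\lambda^2\ln^2\lambda)\le e^{-\lambda}+Cs^2 .
\]
This proves the first bound.

Next we show that $|a_2|,|a_3|\le C_0/(1+\lambda)$ for a universal $C_0$. For $a_3$, use $|y_3|\le2/(N+1)$ and $\E[1/(N+1)]=(1-e^{-\lambda})/\lambda$. For $a_2$ with $\lambda\le1$, use \eqref{eq:ch}. For $\lambda\ge1$, put $\delta=N/\lambda-1$, so that $|v-\lambda(\delta^2/2-\delta^3/6)|\le C\lambda\delta^4$. We have
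\begin{equation}\label{eq:mom}
\E\delta^2=\lambda^{-1},\qquad\E\delta^3=\lambda^{-2},\qquad\E\delta^4=3\lambda^{-2}+\lambda^{-3}.
\end{equation}
Thus $|\E v-1/2|\le C/\lambda$. The event $N=0$ contributes only $(\lambda-1/2)e^{-\lambda}$ to $\E v-1/2$, which gives the claim.

If $\lambda\ge\frac12\ln(1/|s|)$, then $|sa_i|\le2C_0|s|/\ln(1/|s|)$ for $i=2,3$. Otherwise $e^{-\lambda}\ge|s|^{1/2}\ge C_0|s|\ge|sa_i|$ for small $c$. Since $s^2\le|s|/\ln(1/|s|)$, the second bound follows from \eqref{eq:mgf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wilks}]
If some cell has probability zero, then $m$ is almost surely not full. Assume that there is no such cell, and put $z=x+\ln(6k)$. By \eqref{eq:ch}, $\max_Iv_I\le z$ outside an event of probability $e^{-x}/3$.

If a cell has probability larger than $1/2$, set it aside. Outside an event of probability $e^{-x}/3$ it has $v_I\le x+\ln6$. If it is nonempty, its three terms $y_i$ are then at most $C\psi(x)$ in absolute value, by \eqref{eq:uv}.

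The other cells can be split into at most three groups, each of probability at most $1/2$. To do so, fill the first group until the next cell would make it exceed $1/2$, let that cell be the second group, and let the rest be the third.

Let $\mathcal G$ be a group, with probability $p$, and let $\Pi_\nu$ denote a Poisson variable of mean $\nu$. With respect to independent Poisson variables of means $\lambda_I$, the law of $(N_I)_{I\in\mathcal G}$ has density
\[
(j_I)_{I\in\mathcal G}\longmapsto\frac{\PP\big(\Pi_{n(1-p)}=n-\sum_Ij_I\big)}{\PP(\Pi_n=n)} .
\]
This density is at most $C$, because $\max_j\PP(\Pi_\nu=j)\le C\nu^{-1/2}$ and $\PP(\Pi_n=n)\ge1/(e\sqrt n)$.

Take $s=\min\{c/h,\sqrt{x/k}\}$, with $c$ and $h$ as in Lemma \ref{lem:cell}. Apply Markov's inequality to $\prod_{I\in\mathcal G}e^{\pm sy_{i,I}}\one_{T_I}$, for each group, each $i$ and each sign. Outside an event of probability $e^{-x}/3$, if $m$ is full and $\max_Iv_I\le z$, we obtain
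\[
\Big|\sum_{I\in\mathcal G}y_{1,I}\Big|\le Cks+\frac{Cx}s,\qquad
\Big|\sum_{I\in\mathcal G}y_{i,I}\Big|\le\frac{Ck}{\ln(1/s)}+\frac{Cx}s\quad(i=2,3).
\]
Here $ks\le\sqrt{kx}$, $x/s\le C(xh+\sqrt{kx})$ and $\ln(e+k/x)\le C\ln(1/s)$. Since $z\le Cx(1+k/x)$, we have $xh\le C(\psi(x)+\sqrt{kx})$. Finally, $\sqrt{kx}\le C(x+k/\ln(e+k/x))$.

Summed over all cells, $y_1$, $y_2$ and $y_3$ give $U_m+V_m-G_m$, $V_m-k/2$ and $G_m-k$. This proves \eqref{eq:w1} and \eqref{eq:w2}. Inequality \eqref{eq:w3} follows from \eqref{eq:w2} when $k/x$ exceeds a large universal constant, and is trivial otherwise.
\end{proof}

\subsection{Proofs Related to the Bias and to the Criteria}

\begin{proof}[Proof of Proposition \ref{pr:bias}]
Put $Z=\ln(f_m/f_{m'})$, $b=(B_m+B_{m'})/n$ and $\omega(a)=\min\{a^2,|a|\}$. For real $a,a'$,
\[
\omega(a)\le3(e^{-a}-1+a),\qquad\omega(a-a')\le4(\omega(a)+\omega(a')).
\]
Apply this to $a=\ln(f_*/f_{m'})$ and $a'=\ln(f_*/f_m)$. Since $Pe^{-a}\le1$ and $Pe^{-a'}\le1$, we get $P\omega(Z)\le12b$.

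We now bound the tail of $Z$ in two ways, writing $\eta$ and $\kappa$ for the two parameters of the pair. First, $f_m\le1/\eta$ and $P(1/f_{m'})=\sum_{J\in m'}\mu(J)=1$, so $Pe^Z\le1/\eta$. Second, the set $\{Z>1\}$ is a union of sets $I\cap J$. For those of positive measure,
\[
P(e^Z\one_{I\cap J})=\frac{P(I\cap J)}{P(J)}\,\mu(J)\,\frac{P(I)}{\mu(I)}\le\frac{P(I)}{\mu(I)}\le\frac1\kappa\int_{I\cap J}f_m\,d\mu .
\]
On $\{Z>1\}$ we have $f_m\le C(\sqrt{f_m}-\sqrt{f_{m'}})^2$. The integral of this square is at most $2b$, by the triangle inequality and the bound $\int(\sqrt f-\sqrt g)^2d\mu\le\K(f,g)$. Exchanging $m$ and $m'$ as well, we obtain
\[
P(e^{|Z|}\one_{|Z|>1})\le\min\{2/\eta,\ Cb/\kappa\}\le Ce^L(b+1/n).
\]

Let $|s|\le1/(4L)$. On $\{|Z|\le4L\}$ we have $Z^2e^{|sZ|}\le4eL\,\omega(Z)$. On the complement, $Z^2e^{|sZ|}\le Ce^{|Z|/2}\le Ce^{-2L}e^{|Z|}$. Therefore
\[
\ln Pe^{s(Z-PZ)}\le\tfrac12s^2P(Z^2e^{|sZ|})\le Cs^2L(b+1/n).
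\]
The Chernoff bound with $|s|=\min\{1/(4L),\sqrt{x/(L(nb+1))}\}$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:comp}]
Models with a cell of probability zero are almost surely not full, so we discard them. Apply Theorem \ref{th:wilks} to each $m$ at level $x+x_m+\ln2$, and Proposition \ref{pr:bias} to each pair at level $t'+\ln2$. The total failure probability is at most $e^{-x}$. Then \eqref{eq:c0} follows from \eqref{eq:w3}.

By \eqref{eq:pyth}, every full model satisfies
\[
\crit_\circ(m)-R_m=-nP\ln f_*-n(P_n-P)\ln f_m-(U_m+V_m-G_m).
\]
Subtract the same identity for $m'$. By \eqref{eq:c0}, $\sqrt{k_mt'}\le C(\sqrt{R_mr}+r)$, and likewise for $m'$. So \eqref{eq:w1} and Proposition \ref{pr:bias} bound the left-hand side of \eqref{eq:c1} by $C(\sqrt{(R_m+R_{m'})r}+r)$. This proves \eqref{eq:c1}.

For \eqref{eq:c2} we must add $|G_m-D_m|+|G_{m'}-D_{m'}|$. For every $\theta>0$,
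\[
\frac k{\ln(e+k/t')}\le\theta k+e^{1/\theta}t',
\]
as one sees by distinguishing whether $k\ge e^{1/\theta}t'$. Take $\theta=c\eps$, and use \eqref{eq:w2}, \eqref{eq:c0} and \eqref{eq:c1} with $\eps/2$.
\end{proof}

\subsection{Proofs of the Oracle Inequalities}

\begin{proof}[Proof of Theorem \ref{th:main}]
Use Proposition \ref{pr:comp} with $x_m=\ln|\M|$, so that $t'\le2t$ and $r\le Ct\ell$. For every full $m$ we have $\crit_A(\hm)-\crit_A(m)\le\Delta_m$. Hence \eqref{eq:c2}, with $\eps/3$ in place of $\eps$, gives
\[
(1-\eps/3)R_{\hm}\le(1+\eps/3)R_m+\Delta_m+Ct\ell/\eps+e^{C/\eps}t .
\]
Since $(1+\eps/3)/(1-\eps/3)\le1+\eps$ and $1/(1-\eps/3)\le2$, this proves \eqref{eq:m1}. In the same way \eqref{eq:c1} gives \eqref{eq:m2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SN}]
Work on the event of the previous proof with $x=3\ln(n+1)$, so that $t,\ell\le A\ln(n+1)$. We may assume that some model is full. Put $\nu=n^{1/(1+\beta)}$ and let $m$ be full.

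If $k_m\le\nu$, then $R_m\ge B_m\ge C_-\nu$. If $k_m>\nu$, then \eqref{eq:c0} gives $R_m\ge\nu/C-A\ln^2(n+1)$. This is at least $\nu/(2C)$ once $n\ge n_0(\alpha,\beta)$. For smaller $n$, use $R_m\ge C_-n^{1-\beta}$, which holds because $k_m\le n$. Thus $R_*\ge\nu/A$ for all $n\ge1$.

For (a), take $\eps=\min\{1,\nu^{-1/2}\ln(n+1)\}$ in \eqref{eq:m2}. For (b), take $\eps=\min\{1,2C(1+\beta)/\ln(n+1)\}$ in \eqref{eq:m1}, so that $e^{C/\eps}\le A\sqrt\nu$. For (c), keep this $\eps$. By \eqref{eq:c0}, an oracle model $m_*$ has $D_{m_*}\le AR_*$, whence
\[
\Delta_{m_*}\le A\Big(\frac{R_*}{\sqrt{\ln(n+1)}}+\sqrt{R_*\ln(n+1)}+\ln(n+1)\Big)\le\frac{AR_*}{\sqrt{\ln(n+1)}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Use Proposition \ref{pr:comp} with $x_{m_k}=2\ln(k+1)$, and put $X=x\ln(ex)$. For a full $m_k$, \eqref{eq:c0} gives $k\le C(R_{m_k}+X+\ln^2(k+1))$. Hence
\begin{equation}\label{eq:dim}
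k\le C(R_{m_k}+X).
\end{equation}
Let $m_k$ and $m_{k'}$ be full, and put $S=R_{m_k}+R_{m_{k'}}+X$. We have $\kappa(m_k,m_{k'})\ge1/(kk')$ and $k,k'\le CS$. Therefore
\[
t'\le r\le C\big(x\ln(eS)+\ln^2(eS)\big).
\]
For $\theta\in(0,1]$, write $\ln(eS)\le\ln(e/\theta)\ln(ex)+(\ln(\theta S/x))_+$. Since $(\ln y)_+\le\min\{y,\sqrt y\}$ and $\ln(ex)\le x$, this gives
\[
r\le C\big(\theta S+\ln^2(e/\theta)X\big).
\]
With $\theta=c\eps^2$, the term $Cr/\eps$ in \eqref{eq:c1} is at most $\eps S+C\eps^{-1}\ln^2(e/\eps)X$. With $\theta=e^{-C'/\eps}$ and $C'$ large, the last two terms of \eqref{eq:c2} add up to at most $\eps S+e^{C''/\eps}X$. Replace $\eps$ by $\eps/6$ and conclude as for Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
Here $R_*=\inf_kR_{m_k}$. Suppose that $\K(f_*,f_{m_k})>0$ for all $k$, and fix $x\ge1$ and $a>0$. On the event of \eqref{eq:dim}, $R_*\le a$ forces $B_{m_k}\le a$ for some $k\le C(a+X)$. This is impossible for large $n$. So $R_*\to\infty$ in probability, and Theorem \ref{th:reg} gives the efficiency.

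Conversely, let $k_0$ be minimal with $f_*=f_{m_{k_0}}$. The unbiased models are the $m_k$ with $k$ a multiple of $k_0$, since two regular grids intersect in the grid of their greatest common divisor. The sequence $R_{m_{k_0}}$ is tight. By Theorem \ref{th:reg} and \eqref{eq:dim}, so is the selected number of cells $\hat k$. Thus $\hat k$ is a multiple of $k_0$ with probability tending to one.

For each fixed multiple $k>k_0$, the classical chi-square limit for nested multinomial models shows that $2(R_{m_k}-R_{m_{k_0}})$ and $2(V_{m_k}-V_{m_{k_0}})$ both converge in law to $\chi^2_{k-k_0}$. In particular, AIC prefers $m_{2k_0}$ to $m_{k_0}$ with limiting probability $\PP(\chi^2_{k_0}>2k_0)>0$. These limit laws have no atom at zero, and $\hat k$ and $R_{m_{k_0}}$ are tight. Hence $\liminf\PP(R_{\hm}>(1+\eps)R_{m_{k_0}})>0$ for small $\eps$.
\end{proof}

\subsection{Proofs of the Lower Bounds}

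\begin{proof}[Proof of Theorem \ref{th:low}(i)]
We use Assouad's method \cite{Ts}. Let $(d,\nu)=(1,x)$ if $x\ge\ln M$, and $(d,\nu)=(\lfloor\log_2M\rfloor,1)$ otherwise. Then $t/2\le d\nu\le2t$. Put
\[
\rho=180\eps,\qquad p=\frac\nu{10n\rho^2},\qquad q=dp .
\]
If $c$ is small, then $\rho\le1/50$, $n$ is large, $nq\ge t/(20\rho^2)\ge100x$ and $q\le n^{-1/2}$.

Split $[0,1]$ into intervals $I_j^\pm$ ($1\le j\le d$) of length $\eta p$, an interval $F$ of length $\eta(1-q)$, and a remaining interval $E$. For $\tau\in\{\pm1\}^d$, put $H_\tau=F\cup\bigcup_jI_j^{\tau_j}$. This set has measure $\eta$. Let $m_\tau=\{H_\tau,H_\tau^c\}$. For $\sigma\in\{\pm1\}^d$, let $P_\sigma$ be uniform on each interval, with
\[
P_\sigma(I_j^\pm)=p(1\pm\rho\sigma_j),\qquad P_\sigma(E)=q,\qquad P_\sigma(F)=1-3q .
\]

Work under $P_\sigma$, and let $h$ be the proportion of coordinates in which $\tau$ differs from $\sigma$. Then $w=P_\sigma(H_\tau^c)=q(2-\rho+2\rho h)$ lies in $[q,3q]$, and
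\[
\frac{B_{m_\tau}}n=P_\sigma\ln f_*-w\ln\frac w{1-\eta}-(1-w)\ln\frac{1-w}\eta .
\]
The derivative of the right-hand side in $w$ is at least $\ln(1/(6q\eta))\ge\ell/3$. Therefore
\[
B_{m_\tau}-B_{m_\sigma}\ge\tfrac23\,nq\rho h\ell .
\]
On $F$ we have $f_*\le f_{m_\sigma}$. Off $F$ we have $f_*\le2/\eta$ and $f_{m_\sigma}\ge q\ge1/n$. Hence $B_{m_\sigma}\le3nq\ell$.

Outside an event of probability $4e^{-2x}$, both cells of $m_\sigma$ have $v_I\le2x$. Their expected counts are at least $100x$, so \eqref{eq:uv0} shows that $m_\sigma$ is then full and $U_{m_\sigma}\le8x$. If moreover the rule selects some $\tau$ with $h\ge1/20$, then for small $c$
\[
R_{\widetilde m}-(1+\eps)R_*\ge nq\ell\Big(\frac\rho{30}-3\eps\Big)-16x\ge\frac{t\ell}{1200\rho}-16x\ge\frac{ct\ell}\eps .
\]

It remains to bound the probability that $h\ge1/20$. Changing one coordinate of $\sigma$ changes the law of the sample by a KL divergence of $2np\rho\ln\frac{1+\rho}{1-\rho}\le\nu/2$. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{Ts} states that $Q(A)+Q'(A^c)\ge\frac12e^{-\K(Q,Q')}$ for every event $A$. Applying it to each coordinate and averaging over $\sigma$, we find some $\sigma$ with $\E h\ge e^{-\nu/2}/4$. Thus $\PP(h\ge1/20)$ is at least $e^{-x/2}/4$ when $d=1$, and at least $1/10$ otherwise. Both numbers exceed $e^{-x}+4e^{-2x}$ for $x\ge4$.
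\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}(ii)]
Let $J_1,\dots,J_{12}$ be the cells of $m_{12}$. Put $b=\lfloor c_0x\rfloor$, with $c_0$ a small universal constant. Consider two laws that are uniform on each of $J_1,\dots,J_6$ and on $[1/2,1]$, and whose expected counts on $J_1,\dots,J_6$ are
\[
(1,1,b,b,1,1)\qquad\text{and}\qquad(1,1,1,b,b,1).
\]
Let $\mathcal E$ be the event that the observed counts there are $(1,1,1,b,1,1)$ and that each of the other six counts is within $C\sqrt n$ of $n/6$. The two likelihoods coincide on $\mathcal E$. By Chebyshev's inequality for the last six counts,
\[
\PP(\mathcal E)\ge\frac12\,\frac{n!}{(n-b-5)!\,b!}\,\frac{b^{b+1}}{n^{b+5}}\Big(1-\frac{2b+4}n\Big)^{n-b-5}\ge e^{-Cb}\ge2e^{-x}.
\]

Put $\hat\lambda_i=n\int_{J_i}\hat f_m\,d\mu$ and $\lambda_i=nP(J_i)$. Then
\[
R_m=\sum_{i=1}^{12}\{\lambda_i\ln(\lambda_i/\hat\lambda_i)-\lambda_i+\hat\lambda_i\},
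\]
and every term is nonnegative. On $\mathcal E$ both models are full and the last six terms are bounded. The first six values $\hat\lambda_i$ are
\[
\big(1,1,1,\tfrac{b+2}3,\tfrac{b+2}3,\tfrac{b+2}3\big)\ \text{ for }m_4,\qquad\big(1,1,\tfrac{b+1}2,\tfrac{b+1}2,1,1\big)\ \text{ for }m_6 .
\]
Under the first law, therefore, $R_{m_6}\le Cb$ and $R_{m_4}\ge b\ln b-b$. Under the second law the two models exchange roles. Under one of the two laws, the rule selects the worse model with probability at least $\PP(\mathcal E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}(iii)]
Let $k$ be the largest even integer not exceeding $n/(240\ln n)$, and put $\lambda=n/k$. For $a\in\{1/2,1/3\}$, take the step function equal alternately to $a$ and $2-a$ on the cells of $m_k$. Define $f_*$ by multiplying it by $1+\theta$ on the left half of each cell and by $1-\theta$ on the right half. Then $B_{m_{2k}}=0$ and
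\[
B:=B_{m_k}=\tfrac n2\big[(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\big].
\]
So $B$ can be given any value in $[k/4,k]$, with $\theta=O(\lambda^{-1/2})$. For large $n$, $f_*$ takes its values in $[1/4,2]$. All estimates below are uniform in $a$ and $B$.

\emph{Step 1: expansions.} The cells of $m_k$ and $m_{2k}$ have $\lambda_I\ge\lambda/8\ge30\ln n$. Put $\delta_I=N_I/\lambda_I-1$. By \eqref{eq:ch}, with probability tending to one, all these cells have $|\delta_I|\le1/2$. For a Poisson count, Taylor's formula, \eqref{eq:mom} and $\E|\delta_I|^5=O(\lambda^{-5/2})$ give
\[
\E[u_I\one_{|\delta_I|\le1/2}]=\frac12+\frac5{12\lambda_I}+O(\lambda^{-3/2}),\qquad
\E[v_I\one_{|\delta_I|\le1/2}]=\frac12+\frac1{12\lambda_I}+O(\lambda^{-3/2}).
\]
These truncated variables are bounded by $C\lambda$. For independent Poisson counts, Hoeffding's inequality shows that their sum over either partition deviates from its mean by more than $k^{2/3}$ with probability at most $2\exp(-ck^{1/3}/\lambda^2)$. Conditioning on a total count equal to $n$ multiplies this bound by at most $e\sqrt n$.

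The sum $\sum_I1/\lambda_I$ equals $s_a=k/(\lambda a(2-a))$ for $m_k$, and $4s_a/(1-\theta^2)$ for $m_{2k}$. The variable $nP_n\ln(f_{m_{2k}}/f_{m_k})$ has mean $B$ and variance $O(n\theta^2)=O(k)$. Let $\crit$ be $n$ times the penalized criterion, and put $\pi=n(\pen(m_{2k})-\pen(m_k))$. By \eqref{eq:pyth}, up to terms $o_\PP(k/\lambda)$,
\[
R_{m_k}-R_{m_{2k}}=B-\frac k2-\frac{5s_a}4,\qquad
\crit(m_k)-\crit(m_{2k})=B+\frac k2+\frac{s_a}4-\pi .
\]

\emph{Step 2: choice of the density.} The second expression exceeds the first by $\Xi_a=k+3s_a/2-\pi$. Since $\Xi_{1/3}-\Xi_{1/2}=7k/(10\lambda)$, we can choose $a$ such that $|\Xi_a|\ge k/(3\lambda)$. Then choose
\[
B=\frac k2+\frac{5s_a}4-\operatorname{sign}(\Xi_a)\frac k{6\lambda}.
\]
With probability tending to one, both losses are $k(1+o(1))$, they differ by at least $k/(7\lambda)$, and the criterion prefers the worse of the two models.

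\emph{Step 3: the other models.} Apply Theorem \ref{th:wilks} with $x=2\ln n$ to every $m_j$ with $j\le n$. With probability tending to one, every full $m_j$ with $j\ge5k/2$ has $R_{m_j}\ge U_{m_j}\ge6k/5$.

Now let $j<5k/2$ with $j\notin\{k,2k\}$. Modulo one, the numbers $ij/k$ for $0\le i<k$ are equidistributed over the multiples of $1/q$, for some integer $q\ge2$. So at least $k/3$ of them lie in $[1/4,3/4]$. For each such $i$, the function $f_{m_j}$ is constant on the interval of radius $1/(10k)$ around $i/k$. On the two halves of that interval, $f_*$ takes values that differ by at least $1/2$. Hence $\|f_*-f_{m_j}\|_1\ge1/60$. Pinsker's inequality then gives $R_{m_j}\ge n/7200\ge6k/5$ for large $n$.

With probability tending to one, therefore, $R_*=k(1+o(1))$ and $R_{\hm}\ge R_*+k/(7\lambda)$. As $\lambda\sim240\ln n$, this is the claim.
\end{proof}

\end{document}
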